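\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\inv}{\mathrm{inv}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

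\title{Strict independence and two-sided non-forking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaplan and Usvyatsov asked whether, over a model of a dependent theory, two
tuples are strictly independent as soon as neither forks with the other. We show
that the answer is no. In every theory that defines a field with a non-discrete
Hausdorff ring topology, there are triples $a,b$ and an arbitrarily saturated
model $M$ such that $\tp(a/Mb)$ is both an heir and a coheir, although $a$ and
$b$ are not strictly independent over $M$. This covers real closed, $p$-adically
closed and algebraically closed valued fields. Conversely, the answer is yes,
over all sets, in every o-minimal theory that defines no real closed field. Thus
the question detects exactly the presence of a field in an o-minimal theory. For
fields of finite dp-rank it detects exactly instability. We also answer three
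further questions of Kaplan and Usvyatsov on strictly independent sets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Outside simple theories, non-forking is not symmetric, and a Morley sequence need
not witness dividing. Strict non-forking, introduced by Shelah \cite{Sh}, is a
remedy for the second defect. It is the tool behind the theorem of Chernikov and
Kaplan \cite{CK} that forking equals dividing over extension bases in
$\mathrm{NTP}_2$ theories. Kaplan and Usvyatsov \cite{KU} showed that it remedies
the first defect too. Over an extension base in a resilient theory, and so in any
dependent theory, the relation $a\ind^{\st}b$ is symmetric. It holds exactly when
$a$ and $b$ are \emph{strictly independent}: any two indiscernible sequences
starting with $a$ and with $b$ can be made mutually indiscernible.

Both descriptions quantify over objects external to $a$ and $b$, and one would
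like to replace them by a statement about forking between $a$ and $b$ alone. The
natural candidate is
\begin{equation}\label{eq:main}
a\ind^{\st}_M b\quad\Longleftrightarrow\quad a\ind_M b\ \text{ and }\ b\ind_M a .
\end{equation}
Whether \eqref{eq:main} holds in resilient theories, or at least in dependent
ones, is Problem 10.1 of \cite{KU}, which its authors single out as a principal
motivation for their work. The implication from left to right is immediate. The
converse holds in simple theories, and when one of the two tuples enumerates a
sufficiently saturated model \cite[Theorem 6.18 and Corollary 3.4]{KU}. Recently
Chernikov \cite{Ch} proved it for dependent theories with left totally trivial
forking, which include the monadically NIP theories. As far as we know, it has
not been decided for any unstable dependent field.

\subsection{Overview}

Our main result is that \eqref{eq:main} fails in the presence of a topological
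field (Theorem \ref{thm:field}). Suppose that $T$ defines a field $K$ with a
definable non-discrete Hausdorff ring topology; nothing else is assumed about
$T$. We find a model $M$, as saturated as we wish, and $a,b\in K^3$ such that
$\tp(a/Mb)$ and $\tp(b/Ma)$ are both finitely satisfiable in $M$, while $\{a,b\}$
is not strictly independent over $M$. The obstruction is the single formula
\[
x_1y_1+x_2y_2+x_3y_3\in U,
\]
where $U$ is a small neighbourhood of $0$. In particular \eqref{eq:main} is false
in RCF, in ACVF and in $\mathrm{Th}(\mathbb{Q}_p)$, all of which are dp-minimal.

The formula is a thickened incidence relation. Write $a=\alpha^{-1}(1,-s,-u)$ and
$b=\beta^{-1}(w,v,1)$. Then it says that the point $(v,w)$ is within about
$\alpha\beta$ of the line with slope $s$ and intercept $u$. Two lines whose
slopes differ by much more than $\alpha$ cannot both be this close to two points
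whose abscissas differ by much more than $\beta$. This is what prevents mutual
indiscernibility. The work lies in placing the formula inside a complete type
that is finitely satisfiable in both directions. We reduce this to a recurrence
property (Lemma \ref{lem:main}), and we verify that property by averaging over a
solvable group of matrices at infinitely many scales. Building a model together
with a type, guided by a notion of largeness, is a known technique. We have
borrowed it from Hrushovski \cite[\S2]{Hr}, who uses measures and Fubini's
theorem, and from Hanson \cite{Ha}, who constructs heir-coheirs from dense
subsets of a tree.

We then show that the field is really needed in the o-minimal case. In any
theory, a pair that is invariant in both directions is strictly independent
provided that its type is an intersection of \emph{ladders}, that is, of
relations which compare a function of $a$ with a function of $b$ in a linear
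order (Theorem \ref{thm:ladder}). This gives \eqref{eq:main} for the
$(2,1)$-semi-equational theories of Chernikov and Mennen \cite{CM}. We prove that
the criterion also applies in every o-minimal theory on the linear side of the
Peterzil--Starchenko trichotomy. Hence \emph{an o-minimal theory satisfies
\eqref{eq:main} if and only if it defines no real closed field} (Theorem
\ref{thm:omin}). No group structure is assumed. The same dividing line, also
detected by point--line incidence, appears in the work of Basit, Chernikov,
Starchenko, Tao and Tran on Zarankiewicz's problem \cite{BCSTT}, and ladders are
close to their basic sets. With a theorem of Johnson we get a second dichotomy: a
field of finite dp-rank satisfies \eqref{eq:main} if and only if it is stable
(Corollary \ref{cor:dpfinite}).

Section \ref{sec:sets} treats sets of more than two tuples, and answers Problems
10.2, 10.4 and 10.5 of \cite{KU} by short arguments. Indiscernible witnesses are
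strictly independent in every theory; this was known under the triviality
assumption of \cite{Ch}. Shelah's Lemma holds in resilient theories. In dependent
theories, strict independence of a set is characterized by ordinary non-forking
between saturated models. Section \ref{sec:problems} contains some open
questions.

\section{Preliminaries}

\subsection{Notations}

Throughout, $T$ is a complete theory with monster model $\C$. We write
$a\ind_Cb$ if $\tp(a/Cb)$ does not fork over $C$, and $a\ind^d_Cb$ if it does not
divide over $C$. We write $a\ind^{\inv}_Cb$ if it has a global
$\Aut(\C/C)$-invariant extension, and $a\ind^u_Mb$ if it is finitely satisfiable
in the model $M$. Each of $\ind^u$, $\ind^{\inv}$, $\ind$, $\ind^d$ implies the
next. A set $C$ is an \emph{extension base} if no type over $C$ forks over $C$;
models are extension bases.

A \emph{conjugate over $C$} is an image under an element of $\Aut(\C/C)$.
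Indiscernible sequences are indexed by $\omega$ unless we say otherwise. An
\emph{array} is a family of sequences, called its rows, and a \emph{path} selects
one term from each row.

\subsection{Strict independence}

The first four notions below are those of \cite{KU}, except that our witnesses
are always indiscernible.

\begin{defn}
Let $C$ be a set.
\begin{enumerate}
\item $a\ind^{\st}_Cb$ means that $\tp(a/Cb)$ has a global extension $p$,
non-forking over $C$, such that $B\ind^d_Cc$ whenever $B\supseteq Cb$ and
$c\models p|_B$.
\item A family $(a_i)$ is \emph{strictly independent} over $C$ if, for all
$C$-indiscernible sequences $I_i$ starting with $a_i$, there are
$I_i'\equiv_{Ca_i}I_i$ that are mutually indiscernible over $C$.
\item A \emph{witness} over $C$ is a $C$-indiscernible sequence $I$, starting
with $a$ say, such that $\{\varphi(x,a'):a'\in I\}$ is inconsistent for every
formula $\varphi(x,y)$ over $C$ for which $\varphi(x,a)$ divides over $C$.
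\item A family $(a_i)$ is \emph{witness independent} over $C$ if there are
mutually $C$-indiscernible witnesses $I_i$ over $C$, with $I_i$ starting with
$a_i$.
\item \emph{Strictness is automatic} over $C$ if $a\ind_Cb$ and $b\ind_Ca$
together imply $a\ind^{\st}_Cb$, for all tuples $a,b$.
\end{enumerate}
\end{defn}

\begin{fact}\label{fac:any}
(Any $T$)
\begin{enumerate}
\item If $B\ind^d_Ca$, then every $C$-indiscernible sequence starting with $a$
has a conjugate over $Ca$ that is indiscernible over $CB$.
\item If a witness over $C$ starts with $a$ and is indiscernible over $CB$, then
$B\ind^d_Ca$.
\item Every array has a mutually $C$-indiscernible array \emph{based on it}: each
formula over $C$ satisfied by a finite sub-array of the new array is satisfied by
a sub-array of the same shape in the old one.
\item \cite[Claim 3.10]{KU} Suppose that each $I_i$ is $C$-indiscernible and
starts with $a_i$, and that all paths through $(I_i)$ have the same type over
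$C$. Then there are mutually $C$-indiscernible $I_i'\equiv_{Ca_i}I_i$.
\item \cite[Lemma 3.3]{KU} $a\ind^{\st}_Cb$ if and only if the same holds for all
finite sub-tuples of $a$ and $b$.
\end{enumerate}
\end{fact}

Item (1) is the usual criterion for dividing, (2) follows from the definitions,
and (3) follows from Ramsey's theorem and compactness.

Resilient theories were introduced in \cite{BYC}. They include the simple and the
dependent theories, and they are $\mathrm{NTP}_2$. We use resilience only through
the next fact.

\begin{fact}\label{fac:res}
($T$ resilient) Let $C$ be an extension base.
\begin{enumerate}
\item \cite{CK} Forking and dividing over $C$ coincide.
\item \cite[Corollary 5.5]{KU} Every tuple starts a witness over $C$.
\item \cite[Theorem 6.8]{KU} $a\ind^{\st}_Cb$ if and only if $\{a,b\}$ is
strictly independent over $C$, if and only if $\{a,b\}$ is witness independent
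over $C$.
\item \cite[Lemma 6.6]{KU} If $a\ind^{\st}_Cb$ and $J$ is a $C$-indiscernible
sequence starting with $b$, then there is $J'\equiv_{Cb}J$ which is indiscernible
over $Ca$ and satisfies $a\ind^{\st}_CJ'$.
\end{enumerate}
\end{fact}

\begin{fact}\label{fac:nip}
\cite{Sh,HP} ($T$ dependent) A global type that does not fork over $C$ is Lascar
invariant over $C$. Consequently $\ind=\ind^{\inv}$ over models, and a
$C$-indiscernible sequence $I$ with $B\ind_CI$ is indiscernible over $CB$.
\end{fact}

In an o-minimal theory every $1$-type over a set $C$ has a global $C$-invariant
extension, and by transitivity so does every type. So every set is an extension
base, and Lascar strong types coincide with types. By Fact \ref{fac:nip},
$\ind=\ind^{\inv}$ over every set in an o-minimal theory.

\section{Types which are both heirs and coheirs}

In this section $T$ is arbitrary. Fix a model $N$ and finite tuples of variables
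$x,y$.

\begin{defn}
A family of $N$-definable sets of pairs $(x,y)$, whose members we call
\emph{large}, is \emph{recurrent} if the following hold.
\begin{itemize}
\item[(R1)] The empty set is not large. If $D$ is large and
$D\subseteq D_1\cup D_2$, with $D_1,D_2$ definable, then $D_1$ or $D_2$ is large.
\item[(R2)] If $D$ is large, then there are $c,d$ in $N$ such that both
\[
\{(x,y)\in D:(c,y)\in D\}\quad\text{and}\quad\{(x,y)\in D:(x,d)\in D\}
\]
are large.
\end{itemize}
A formula $\theta(x,x')$ over $N$ is \emph{unavoidable} if, for every $k$, every
large set contains pairs $(c_i,d_i)$, $i<k$, with $\theta(c_i,c_j)$ for all
$i<j$. Unavoidable formulas $\theta'(y,y')$ are defined in the same way, using
the $d_i$.
\end{defn}

\begin{lem}\label{lem:main}
Suppose we are given a recurrent family, a large set $D_0$ and an infinite
cardinal $\kappa$. Then there are a $\kappa$-saturated $M\succ N$ and a pair
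$(a,b)\in D_0(\C)$ such that:
\begin{enumerate}
\item $a\ind^u_Mb$ and $b\ind^u_Ma$;
\item for every unavoidable $\theta(x,x')$ there is an $M$-indiscernible sequence
$(a,a',\dots)$ with $\theta(a,a')$, and likewise for $b$ and every unavoidable
$\theta'(y,y')$.
\end{enumerate}
\end{lem}

\begin{proof}
For each formula $\varphi(x,y,z)$, expand $N$ by a predicate which holds of $e$
exactly when $\varphi(x,y,e)$ is large. We may take $\C$ to be the reduct of a
monster model of this expansion. The new predicates then define largeness for
formulas over $\C$. Conditions (R1) and (R2), and the unavoidability of a given
formula, are schemes of first-order sentences in the expansion. So they remain
true over $\C$. Types, saturation and indiscernibility will still refer to the
original language.

Call a set of formulas large if all its finite conjunctions are large. By (R1), a
large set of formulas over $B$ extends to a large complete type over $B$.

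Let $\rho(x,y)$ be a large complete type over a small set. For $\varphi\in\rho$,
the condition ``$\varphi(x,y)\wedge\varphi(c,y)$ is large'' is a formula in $c$
of the expanded language, and it is satisfiable by (R2). These conditions form a
directed family, by (R1). So there is one $c$ for which $\rho(x,y)\cup\rho(c,y)$
is large. In the same way, there is $d$ for which $\rho(x,y)\cup\rho(x,d)$ is
large.

We build an elementary chain $(M_i)_{i<\kappa^+}$ and an increasing chain of
large types $\rho_i\in S_{xy}(M_i)$. Start with $M_0=N$ and a large type $\rho_0$
containing $D_0$, and take unions at limits. Given $\rho_i$, choose $c_i$ such
that $\rho_i(x,y)\cup\rho_i(c_i,y)$ is large, and extend this set to a large
complete type $\rho'$ over $M_ic_i$. Then choose $d_i$ such that
$\rho'(x,y)\cup\rho'(x,d_i)$ is large. Let $M_{i+1}$ contain $M_ic_id_i$ and
realize all types over $M_i$, and let $\rho_{i+1}$ be a large completion of the
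last set.

The union $M$ of the chain is $\kappa$-saturated. Let $(a,b)$ realize
$\rho=\bigcup_i\rho_i$. If $\varphi(a,b)$ holds and $\varphi$ is over $M_i$, then
$\varphi(c_i,b)$ and $\varphi(a,d_i)$ hold. This proves (1).

If $\theta$ is unavoidable, then
$\bigcup_{i<\omega}\rho(x_i,y_i)\cup\{\theta(x_i,x_j):i<j\}$ is consistent, since
every formula of $\rho$ is large. Ramsey's theorem, compactness and an
automorphism over $M$ now give (2).
\end{proof}

\section{Topological fields}

\subsection{The statement}

Let $K$ be a field definable in $T$, possibly with parameters. Interpretable
fields are covered by passing to $T^{\mathrm{eq}}$.

\begin{defn}
A definable set $U\subseteq K$ is a \emph{small neighbourhood} if:
\begin{itemize}
\item[(U1)] for every finite $F\subseteq K$ there is $t\neq0$ with
$tF\subseteq U$;
\item[(U2)] $uu'(u_1-u_2-u_3+u_4)\neq1$ for all $u,u',u_1,\dots,u_4\in U$.
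\end{itemize}
\end{defn}

Both conditions are preserved in elementary extensions. They force $K$ to be
infinite, since otherwise (U1) would give $U=K$.

\begin{example}\label{exa:top}
Suppose that $K$ has a non-discrete Hausdorff ring topology in which $0$ has a
basis of definable neighbourhoods. Every neighbourhood $U$ of $0$ satisfies (U1),
because $\{t:tF\subseteq U\}$ is again a neighbourhood of $0$. Every small enough
one satisfies (U2), by continuity. For instance, we may take $U=[-1/2,1/2]$ in an
ordered field, and the maximal ideal in a non-trivially valued field.
\end{example}

\begin{thm}\label{thm:field}
Suppose that $T$ defines a field $K$ with a small neighbourhood. For every
$\kappa$ there are a $\kappa$-saturated model $M$ and $a,b\in K^3$ such that
\[
a\ind^u_Mb\quad\text{and}\quad b\ind^u_Ma,
\]
but $\{a,b\}$ is not strictly independent over $M$. If $T$ is resilient, it
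follows that $a\ind^{\st}_Mb$ fails.
\end{thm}

The proof occupies the next three subsections. Fix a small neighbourhood $U$, and
an $\aleph_1$-saturated model $N_0$ over which $K$ and $U$ are defined.

\subsection{Rows and columns}

We regard $x\in K^3$ as a row and $y\in K^3$ as a column, and put
$\langle x,y\rangle=x_1y_1+x_2y_2+x_3y_3$. Let $e=(1,0,0)$ and
$f=(0,0,1)^{\top}$. Let $G$ be the solvable group of invertible upper triangular
$3\times3$ matrices $g$ with $g_{22}=1$. It acts on pairs by
\[
g\cdot(c,d)=(cg^{-1},\,gd),
\]
and this action preserves $\langle c,d\rangle$.

For each $w\in K$, the group $G$ is transitive on
\[
X_w=\{(c,d):c_1\neq0,\ d_3\neq0,\ \langle c,d\rangle=w\}.
\]
Indeed, given $(c,d)\in X_w$, let $g\in G$ have columns $(1/c_1,0,0)^{\top}$,
$(-c_2/c_1,1,0)^{\top}$ and $d$. Then $cg=(1,0,w)$ and $gf=d$, so
$g\cdot((1,0,w),f)=(c,d)$.

For $t\in K^{\times}$ and $h\in G$, define two pairs
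\[
L(t,h)=(teh,\ f),\qquad R(t,h)=(e,\ th^{-1}f).
\]
They satisfy
\begin{equation}\label{eq:shift}
h\cdot L(t,h)=(te,\ hf),\qquad h\cdot R(t,h)=(eh^{-1},\ tf).
\end{equation}
Both $L(t,h)$ and $R(t,h^{-1})$ lie in $X_w$ for $w=th_{13}$. So for $t,h$ in
$N_0$ we can fix $k(t,h)\in G(N_0)$ with
\begin{equation}\label{eq:swap}
k(t,h)\cdot L(t,h)=R(t,h^{-1}).
\end{equation}

There are distinct $r_i\in K(N_0)$, $i<\omega$, with $(r_i-r_j)^{-1}\in U$ for
all $i\neq j$. To find finitely many of them, take distinct $v_i$, choose
$t\neq0$ by (U1) so that $t/(v_i-v_j)\in U$ for $i\ne j$, and put $r_i=v_i/t$.
Saturation does the rest. Fix $\sigma_i,\tau_i\in G(N_0)$ with
\[
e\sigma_i^{-1}=(1,r_i,0),\qquad \tau_if=(0,r_i,1)^{\top}.
\]
Finally, consider the formulas
\begin{align*}
\theta(x,x')&:\quad x_1=x_1'\ \wedge\ x_2\neq x_2'\ \wedge\ (x_2-x_2')^{-1}\in U,\\
\theta'(y,y')&:\quad y_3=y_3'\ \wedge\ y_2\neq y_2'\ \wedge\ (y_2-y_2')^{-1}\in U.
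\end{align*}

\begin{lem}\label{lem:nosquare}
If $\theta(c,c')$ and $\theta'(d,d')$ hold, then one of $\langle c,d\rangle$,
$\langle c,d'\rangle$, $\langle c',d\rangle$, $\langle c',d'\rangle$ lies outside
$U$.
\end{lem}

\begin{proof}
Since $c_1=c_1'$ and $d_3=d_3'$, we have
\[
\langle c,d\rangle-\langle c,d'\rangle-\langle c',d\rangle+\langle c',d'\rangle
=\langle c-c',d-d'\rangle=(c_2-c_2')(d_2-d_2').
\]
Multiply by $(c_2-c_2')^{-1}(d_2-d_2')^{-1}$ and apply (U2).
\end{proof}

\subsection{Averaging at infinitely many scales}

The abstract group $G(N_0)$ is solvable, hence amenable. So it satisfies Reiter's
condition \cite{Pa}: for every finite set $S$ and every $\varepsilon>0$, there is
a finitely supported probability measure $\nu$ which is moved by less than
$\varepsilon$ in $\ell^1$-norm under right translation by each element of $S$. We
may take $\nu$ to be symmetric, that is, invariant under inversion. For this,
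replace it by $\check\nu*\nu$, where $\check\nu(g)=\nu(g^{-1})$.

Fix $j\geq1$, and let $\nu^j_{j+1}$ be the point mass at the identity. For
$n=j,j-1,\dots,0$ in turn, make two choices. First, by (U1), choose $t^j_n\neq0$
with $t^j_nh_{13}\in U$ for all $h\in\supp\nu^j_{n+1}$. Then choose a symmetric,
finitely supported probability measure $\nu^j_n$ which is moved by less than
$1/j$ under right translation by each of the finitely many elements
\[
h,\quad k(t^j_m,h)\qquad(n\leq m\leq j,\ h\in\supp\nu^j_{m+1}),
\qquad\text{and}\qquad\sigma_i,\ \tau_i\qquad(i<j).
\]

Let $N$ be the ultrapower of $N_0$ by a non-principal ultrafilter on the indices
$j$. For each $n<\omega$ we obtain $t_n\in K(N)^{\times}$ and an internal
probability measure $\nu_n$ on $G(N)$ with hyperfinite support. Probabilities
$\Pr$ and expectations $\E$ below are internal. They are ultraproducts of finite
sums, so they can be computed in any order. Every $N$-definable set is internal.
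We write $\approx$ for ``differs by an infinitesimal from''. The indices $l,m,n$
are always standard, and $\varepsilon,\delta$ are positive reals. We have:
\begin{itemize}
\item[(M1)] Each $\nu_n$ is symmetric.
\item[(M2)] $t_mh_{13}\in U$ for all $h\in\supp\nu_{m+1}$.
\item[(M3)] If $n\leq m$, then $\nu_n$ is moved only infinitesimally under right
translation by $h$ and by $k(t_m,h)$, uniformly for $h\in\supp\nu_{m+1}$. The
same holds for each $\sigma_i$ and each $\tau_i$.
\item[(M4)] If countably infinitely many internal sets have $\nu_n$-measure at
least $\delta$, then some point lies in infinitely many of them.
\end{itemize}
The first three hold by construction. The last follows from the countable
additivity of Loeb measure \cite{Lo}.

For $\gamma\in G(N)$, $n\leq m$ and an $N$-definable set $D$ of pairs, put
\[
\mu^{\gamma}_{n,m}(D)=\Pr\bigl[\gamma g\cdot L(t_m,h)\in D\bigr],
\]
where $g\sim\nu_n$ and $h\sim\nu_{m+1}$ are independent. The key point is that
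the same quantity can be computed from the other side:
\begin{equation}\label{eq:twoforms}
\mu^{\gamma}_{n,m}(D)\approx\Pr\bigl[\gamma g\cdot R(t_m,h)\in D\bigr].
\end{equation}
To see this, replace $h$ by $h^{-1}$ on the right, using (M1). By
\eqref{eq:swap}, the right-hand side becomes
$\Pr[\gamma g\,k(t_m,h)\cdot L(t_m,h)\in D]$. For each fixed $h$, (M3) lets us
replace $g\,k(t_m,h)$ by $g$.

Call $D$ \emph{large} if there are $\gamma$, $n$ and $\varepsilon$ such that
$\mu^{\gamma}_{n,m}(D)>\varepsilon$ for infinitely many $m\geq n$. By (M2), the
set
\[
D_0=\{(x,y):\langle x,y\rangle\in U\}
\]
has $\mu^{\gamma}_{n,m}(D_0)=1$ for all $\gamma,n,m$. So $D_0$ is large.

\subsection{Recurrence}

\begin{lem}\label{lem:rec}
The large sets form a recurrent family.
\end{lem}

\begin{proof}
Condition (R1) is clear. For (R2), let $D$ be large, as witnessed by
$\gamma,n,\varepsilon$, and let $S$ be the infinite set of $m\geq n$ with
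$\mu^{\gamma}_{n,m}(D)>\varepsilon$. For $m\in S$ define
\[
F_m(g)=\Pr_{h\sim\nu_{m+1}}\bigl[\gamma g\cdot L(t_m,h)\in D\bigr].
\]
Then $0\leq F_m\leq1$ and $\E F_m>\varepsilon$, where $\E$ is taken over
$g\sim\nu_n$.

There is $m\in S$ such that $\E[F_mF_l]>\varepsilon^2/2$ for infinitely many
$l\in S$. Otherwise, for every $s$ we could pick $m_1<\dots<m_s$ in $S$ with
$\E[F_{m_i}F_{m_j}]\leq\varepsilon^2/2$ for $i\neq j$. The Cauchy--Schwarz
inequality would give
\[
s^2\varepsilon^2\leq\E\Bigl[\Bigl(\sum_iF_{m_i}\Bigr)^2\Bigr]
\leq s+s^2\varepsilon^2/2,
\]
which is false for large $s$. Fix such an $m$.

Let $l>m$, and let $g\sim\nu_n$, $h\sim\nu_{m+1}$ and $h'\sim\nu_{l+1}$ be
independent. By (M3) we may substitute $gh$ for $g$, so
\begin{align*}
\E[F_mF_l]
&=\Pr\bigl[\gamma g\cdot L(t_m,h)\in D\ \text{and}\ \gamma g\cdot L(t_l,h')\in D\bigr]\\
&\approx\Pr\bigl[\gamma gh\cdot L(t_m,h)\in D\ \text{and}\ \gamma gh\cdot L(t_l,h')\in D\bigr].
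\end{align*}
By \eqref{eq:shift}, the first pair in the last line is $(c_g,\gamma ghf)$, where
$c_g=t_me(\gamma g)^{-1}$ depends on $g$ only. The second pair has the same
column $\gamma ghf$. So, putting $D_g=\{(x,y)\in D:(c_g,y)\in D\}$, we get
\[
\E[F_mF_l]\approx\Pr\bigl[\gamma gh\cdot L(t_l,h')\in D_g\bigr]
=\E_{g\sim\nu_n}\bigl[\mu^{\gamma g}_{m+1,l}(D_g)\bigr].
\]
For infinitely many $l$ the last expectation exceeds $\varepsilon^2/3$. For each
such $l$, the internal set
$\{g:\mu^{\gamma g}_{m+1,l}(D_g)>\varepsilon^2/6\}$ has $\nu_n$-measure at least
$\varepsilon^2/6$. By (M4), some $g$ lies in infinitely many of these sets. For
this $g$ the set $D_g$ is large, as witnessed by $\gamma g$, $m+1$ and
$\varepsilon^2/6$. This is the first half of (R2).

For the second half, repeat the argument with $R$ in place of $L$. This is
legitimate by \eqref{eq:twoforms}, after decreasing $\varepsilon$ slightly. By
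\eqref{eq:shift},
\[
\gamma gh\cdot R(t_m,h)=\bigl(e(\gamma gh)^{-1},\,d_g\bigr),
\qquad\text{where }d_g=t_m\gamma gf,
\]
and $\gamma gh\cdot R(t_l,h')$ has the same row $e(\gamma gh)^{-1}$. As before,
and by \eqref{eq:twoforms} once more, there is $g$ for which
$\{(x,y)\in D:(x,d_g)\in D\}$ is large.
\end{proof}

\begin{lem}\label{lem:unav}
The formulas $\theta$ and $\theta'$ are unavoidable.
\end{lem}

\begin{proof}
Suppose that $\mu^{\gamma}_{n,m}(D)>\varepsilon$. Let $D'$ and $D''$ be the
projections of $D$ to rows and to columns.

By \eqref{eq:twoforms}, $e(\gamma g)^{-1}\in D'$ with probability greater than
$\varepsilon/2$, for $g\sim\nu_n$. Substitute $g\sigma_i$ for $g$. By (M3), for
each $i$ we have $(1,r_i,0)(\gamma g)^{-1}\in D'$ with probability greater than
$\varepsilon/3$. By (M4), one $g$ works for infinitely many $i$. With
$u=(\gamma g)^{-1}\in G$, the resulting elements of $D'$ are
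\[
(1,r_i,0)\,u=(u_{11},\ u_{12}+r_i,\ u_{13}+r_iu_{23}).
\]
Any two of them satisfy $\theta$.

Similarly, $\gamma gf\in D''$ with probability greater than $\varepsilon$.
Substituting $g\tau_i$ for $g$, we find $u\in G$ such that $D''$ contains
\[
u\,(0,r_i,1)^{\top}=(u_{12}r_i+u_{13},\ r_i+u_{23},\ u_{33})^{\top}
\]
for infinitely many $i$. Any two of these satisfy $\theta'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
Apply Lemma \ref{lem:main} to the large sets and to $D_0$, using Lemmas
\ref{lem:rec} and \ref{lem:unav}. We obtain a $\kappa$-saturated $M$ and $a,b$
with $a\ind^u_Mb$, $b\ind^u_Ma$ and $\langle a,b\rangle\in U$. We also obtain
$M$-indiscernible sequences $(a,a',\dots)$ and $(b,b',\dots)$ with $\theta(a,a')$
and $\theta'(b,b')$.

If $\{a,b\}$ were strictly independent over $M$, we could take these sequences to
be mutually indiscernible over $M$. Then all of $\langle a,b\rangle$,
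$\langle a,b'\rangle$, $\langle a',b\rangle$, $\langle a',b'\rangle$ would lie in
$U$, contrary to Lemma \ref{lem:nosquare}. The last assertion follows from Fact
\ref{fac:res}(3).
\end{proof}

\subsection{Consequences}

\begin{cor}
Problem 10.1 of \cite{KU} has a negative answer. Strictness fails to be automatic
over some model in every resilient expansion of an ordered field or of a
non-trivially valued field. In particular this happens in RCF, in ACVF and in
$\mathrm{Th}(\mathbb{Q}_p)$.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:field} with Example \ref{exa:top}.
\end{proof}

\begin{cor}\label{cor:dpfinite}
Let $T$ be the theory of a field of finite dp-rank, possibly with extra
structure. Then strictness is automatic over all models if and only if $T$ is
stable.
\end{cor}

\begin{proof}
In a stable theory $\ind^{\st}=\ind$, by \cite[Theorem 6.18]{KU}. If $T$ is
unstable, then the field has a definable V-topology by a theorem of Johnson
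\cite[Theorem 1.4]{Jo}. A V-topology is a non-discrete Hausdorff field topology,
so Theorem \ref{thm:field} applies.
\end{proof}

\begin{rem}
Since Theorem \ref{thm:field} assumes no tameness, we may apply it to a
Skolemization of $T$. Let $A$ and $B$ be the Skolem hulls of $Ma$ and $Mb$. They
are elementary extensions of $M$ with $A\ind^u_MB$ and $B\ind^u_MA$. The
obstruction in Lemma \ref{lem:nosquare} is expressed in the original language, so
$\{A,B\}$ is not strictly independent over $M$ in $T$. Hence the saturation
hypothesis in \cite[Corollary 3.4]{KU} cannot be dropped, even when both sides
are models.
\end{rem}

\section{Ladders}

We turn to positive results. Fix a set $C$ and tuples $a,b$. Let $P$ and $Q$ be
the sets of realizations of $\tp(a/C)$ and $\tp(b/C)$. For
$\lambda\subseteq P\times Q$, write
\[
\lambda_c=\{d:(c,d)\in\lambda\},\qquad\lambda^d=\{c:(c,d)\in\lambda\}.
\]

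\begin{defn}
A \emph{ladder} is a set $\lambda\subseteq P\times Q$, type-definable over $C$,
whose sections $\lambda_c$, $c\in P$, are linearly ordered by inclusion.
Equivalently, the sections $\lambda^d$, $d\in Q$, are linearly ordered by
inclusion.
\end{defn}

Both conditions say that there are no $(c,d),(c',d')\in\lambda$ with
$(c,d'),(c',d)\notin\lambda$. The next lemma uses each direction of independence
once in every step of the induction.

\begin{lem}\label{lem:ladder}
Suppose that $a\ind^{\inv}_Cb$ and $b\ind^{\inv}_Ca$. Let $A\subseteq P$ and
$B\subseteq Q$ be small. Then there are $A'\equiv_CA$ and $B'\equiv_CB$ such that
$A'\times B'$ is contained in every ladder that contains $(a,b)$.
\end{lem}

\begin{proof}
Let $p\supseteq\tp(a/Cb)$ and $q\supseteq\tp(b/Ca)$ be global $C$-invariant
types. By compactness, it is enough to treat finite non-empty $A,B$ and finitely
many ladders $\lambda_1,\dots,\lambda_n$ containing $(a,b)$. We use induction on
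$n$, the case $n=0$ being trivial.

We first place $A$. Among the sections $(\lambda_n)_c$, $c\in A$, there is a
smallest one. Conjugating the corresponding $c$ to $a$, we obtain $A'\equiv_CA$
with $a\in A'$ and
\begin{equation}\label{eq:l1}
(\lambda_n)_a\subseteq(\lambda_n)_c\qquad\text{for all }c\in A'.
\end{equation}
This is preserved by conjugation over $Ca$. So we may also assume that
$b\models q|_{CA'}$. By the invariance of $q$,
\begin{equation}\label{eq:l2}
cb\equiv_Cab\qquad\text{for all }c\in A'.
\end{equation}

Next we place $B$. For $k<n$, either $\lambda_k=P\times Q$, in which case we put
$c_k=a$, or we can choose $c_k\in P\setminus(\lambda_k)^b$. By the induction
hypothesis and an automorphism, there is $B'\equiv_CB$ with
$(c_k,d)\in\lambda_k$ for all $k<n$ and $d\in B'$. Since the sections of
$\lambda_k$ form a chain, it follows that
\begin{equation}\label{eq:l3}
(\lambda_k)^b\subseteq(\lambda_k)^d\qquad\text{for all }k<n\text{ and }d\in B'.
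\end{equation}
This is preserved by conjugation over $Cb$. So we may also assume that
$a\models p|_{CbB'}$, and then
\begin{equation}\label{eq:l4}
ad\equiv_Cab\qquad\text{for all }d\in B'.
\end{equation}

Let $c\in A'$ and $d\in B'$. For $k<n$ we have $(c,b)\in\lambda_k$ by
\eqref{eq:l2}, so $(c,d)\in\lambda_k$ by \eqref{eq:l3}. Also $(a,d)\in\lambda_n$
by \eqref{eq:l4}, so $(c,d)\in\lambda_n$ by \eqref{eq:l1}.
\end{proof}

\begin{thm}\label{thm:ladder}
(Any $T$) Suppose that $a\ind^{\inv}_Cb$ and $b\ind^{\inv}_Ca$, and that the set
of realizations of $\tp(ab/C)$ is an intersection of ladders. Then $\{a,b\}$ is
strictly independent over $C$.
\end{thm}

\begin{proof}
Let $I$ and $J$ be $C$-indiscernible sequences starting with $a$ and $b$. Lemma
\ref{lem:ladder} gives $I'\equiv_CI$ and $J'\equiv_CJ$ such that every pair in
$I'\times J'$ realizes $\tp(ab/C)$. After applying an automorphism over $C$, they
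start with $a$ and $b$. Now use Fact \ref{fac:any}(4).
\end{proof}

Call a formula $\varphi(x;y)$ \emph{directed} if any two of its instances are
disjoint or nested. These are the $(2,1)$-semi-equations of \cite{CM}.

\begin{cor}
($T$ dependent) Suppose that every partitioned formula $\varphi(x;y)$ is a
Boolean combination of directed formulas and stable formulas. Then strictness is
automatic over all models.
\end{cor}

\begin{proof}
Let $a\ind_Mb$ and $b\ind_Ma$. Apply Lemma \ref{lem:ladder} to witnesses starting
with $a$ and $b$, and then apply Fact \ref{fac:any}(3). We get mutually
indiscernible witnesses whose first terms $a'\equiv_Ma$ and $b'\equiv_Mb$ form a
pair lying in every ladder that contains $(a,b)$. We may assume that $b'=b$. By
Fact \ref{fac:res}(3), $a'\ind^{\st}_Mb$. So it is enough to show that $(a',b)$
and $(a,b)$ agree on all stable formulas and all directed formulas.

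Let $\varphi$ be stable. The $\varphi$-part of a global $M$-invariant type is
definable over $M$, so it is determined by its restriction to $M$. Since
$a\ind_Mb$ and $a'\ind_Mb$, the two pairs agree on $\varphi$.

Let $\varphi$ be directed. If $\varphi(x,b)$ forks over $M$, both pairs satisfy
$\neg\varphi$. Otherwise, some global $M$-invariant type contains $\varphi(x,d)$
for all $d\in Q$. These instances then meet pairwise, so they form a chain. Hence
both $\varphi$ and $\neg\varphi$ define ladders in $P\times Q$. The one that
contains $(a,b)$ also contains $(a',b)$.
\end{proof}

For example, the corollary applies to Presburger arithmetic, by quantifier
elimination.

\section{O-minimal theories}

In this section $T$ is an o-minimal expansion of a dense linear order without
endpoints. The words \emph{independent} and \emph{generic}, used without the
symbol $\ind$, refer to the pregeometry $\dcl$. Recall that a $B$-definable set
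containing a tuple generic over $B$ contains an open $B$-definable cell around
that tuple, and that cells are definably connected.

We use the trichotomy theorem of Peterzil and Starchenko \cite{PS} in the
following form, due to Berenstein and Vassiliev \cite{BV}; see also
\cite[\S5]{BCSTT}.

\begin{fact}\label{fac:wlm}
If no real closed field is definable in $\C$, even with parameters, then $T$ is
\emph{weakly locally modular}: for all small $X,Y$ there is a small $E$,
independent from $XY$ over $\emptyset$, such that $X$ and $Y$ are independent
over $\dcl(XE)\cap\dcl(YE)$.
\end{fact}

Weak local modularity gives local information. We first make it global.

\begin{lem}\label{lem:linear}
($T$ weakly locally modular) Let the finite tuple $cd$ be generic over $C$. Let
$F$ be a $C$-definable function to $\C$ with $\gamma:=F(c,d)\notin\dcl(Cc)$. Then
\[
F(c',d)\in\dcl(Cc\gamma c')\qquad\text{for every }c'\equiv_{Cd}c.
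\]
\end{lem}

\begin{proof}
We may assume that $c$ is non-empty and that $F$ is total. Take $E$ as in Fact
\ref{fac:wlm} for $X=Cc\gamma$ and $Y=Cd$. Then $cd$ is generic over $CE$, and
$\gamma\notin\dcl(CEc)$. So $X$ and $Y$ are dependent over $CE$, and there is
\[
w\in\bigl(\dcl(CEc\gamma)\cap\dcl(CEd)\bigr)\setminus\dcl(CE).
\]
As $c$ and $d$ are independent over $CE$, we have $w\notin\dcl(CEc)$. By
exchange, $\gamma\in\dcl(CEcw)$. Choose $CE$-definable functions $f,g,h$ with
$w=g(d)=f(c,\gamma)$ and $\gamma=h(c,w)$. The identities
\[
f(x,F(x,y))=g(y),\qquad F(x,y)=h(x,g(y))
\]
hold at the generic point $(c,d)$, hence on an open box $V\times W$ around it.
Therefore
\begin{equation}\label{eq:level}
F(x,y)=F(x,d)\iff g(y)=g(d)\qquad(x\in V,\ y\in W).
\end{equation}

Write $x\sim x'$ if the sets $\{y:F(x,y)=F(x,d)\}$ and $\{y:F(x',y)=F(x',d)\}$
agree on some neighbourhood of $d$. This equivalence relation is definable over
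$Cd$. So is the set $O$ of points that are interior to their own class. By
\eqref{eq:level}, $c\in O$. Take an open $Cd$-definable cell $O'\subseteq O$
containing $c$. Every class meets $O'$ in an open set, so $O'$ lies in a single
class by definable connectedness. Since $c'\in O'$, we get $c'\sim c$.

Thus there is an open box $W'$ around $d$ on which $F(c,y)=\gamma$ implies
$F(c',y)=F(c',d)$. Shrinking $W'$, we may assume that the tuple $z$ of its
endpoints is generic over $Ccc'd$. Now $F(c',d)$ is the unique value of
$F(c',\cdot)$ on $\{y\in W':F(c,y)=\gamma\}$. So it lies in
$\dcl(Cc\gamma c'z)$. It also lies in $\dcl(Ccc'd)$, and by exchange and the
genericity of $z$ it lies in $\dcl(Cc\gamma c')$.
\end{proof}

\begin{prop}\label{prop:omin}
($T$ weakly locally modular) Let $a$ and $b$ be finite tuples, each generic over
$C$, with $a\ind^{\inv}_Cb$ and $b\ind^{\inv}_Ca$. Then the set of realizations
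of $\tp(ab/C)$ is an intersection of ladders.
\end{prop}

\begin{proof}
First, $ab$ is generic over $C$. Indeed, each coordinate $b_j$ has another
conjugate over $Cb_{<j}$. By invariance, it also has another conjugate over
$Cab_{<j}$.

We use induction on $|a|+|b|$. If one of the tuples is empty, the set in question
is the ladder $P\times Q$. Otherwise, for a tuple $c$, write $c^+$ for its last
coordinate and $c^-$ for the remaining ones. Let $\Pi$ and $\Pi'$ be the sets of
realizations of $\tp(a^-b/C)$ and $\tp(ab^-/C)$, and put
\[
\Omega=\{(c,d):(c^-,d)\in\Pi\text{ and }(c,d^-)\in\Pi'\}.
\]
The preimage of a ladder under a coordinate projection is a ladder. So $\Omega$
is an intersection of ladders, by the induction hypothesis.

By o-minimality, $\tp(ab/C)$ is determined by $\tp(a^-b/C)$ together with the
strict inequalities between $a^+$ and the elements $F(a^-,b)$, where $F$ ranges
over $C$-definable functions. Fix $F$. It suffices to find a ladder containing
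$(a,b)$ which, together with $\Omega$, implies the inequality between $a^+$ and
$F(a^-,b)$.

Suppose first that $a^+$ and $F(a^-,b)$ have different types over $Ca^-b^-$. Then
some element of $\dcl(Ca^-b^-)$ lies weakly between them, and it differs from
$a^+$. In this case $\Omega$ alone implies the inequality.

So assume that $F(a^-,b)\equiv_{Ca^-b^-}a^+$, and put
\[
Z=\{(c,d):(c^-,d)\in\Pi\text{ and }c^+=F(c^-,d)\}.
\]
Then $Z$ is the set of realizations of a complete type over $C$, it is contained
in $\Omega$, and every $(c,d^-)\in\Pi'$ extends to some $(c,d)\in Z$. Also
$F(a^-,b)\notin\dcl(Ca^-b^-)$. So $F(a^-,b^-,\cdot)$ is strictly monotone on a
$Ca^-b^-$-definable interval around $b^+$. Consequently:
\begin{itemize}
\item[$(*)$] if $(x,d),(x,d')\in\Pi$ and $d^-=(d')^-$, then the order between
$F(x,d)$ and $F(x,d')$ depends only on the order between $d^+$ and $(d')^+$, and
not on $x$.
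\end{itemize}

Let $p\supseteq\tp(a^-/Cb)$ and $q\supseteq\tp(b^-/Ca)$ be global $C$-invariant
types. For $d\in Q$, let $[d]$ be the germ of $F(x,d)$ at $p$. Thus $[d]$ and
$[d']$ compare as $F(x,d)$ and $F(x,d')$ do, for $x\models p|_{Cdd'}$. Note that
such an $x$ satisfies $(x,d),(x,d')\in\Pi$. The germs are linearly ordered, and
the order is invariant over $C$.

\smallskip
\emph{Step 1. If $(c,d),(c,d')\in Z$, then $[d]=[d']$.}
Take $x\models p|_{Ccdd'}$. Then $x\equiv_{Cd}c^-$. Lemma \ref{lem:linear},
applied to $c^-d$ and $\gamma=c^+$, gives $F(x,d)\in\dcl(Ccx)$. We have
$cd\equiv_Ccd'$, so $xcd\equiv_Cxcd'$ by the invariance of $p$. Hence
$F(x,d')=F(x,d)$.

We may therefore define $[c]$, for $c\in P$, to be $[d]$ for any $d$ with
$(c,d)\in Z$.

\smallskip
\emph{Step 2. If $(c,d)\in\Omega$, then $c^+$ and $F(c^-,d)$ compare as $[c]$ and
$[d]$ do.}
Choose $d'$ with $(d')^-=d^-$ and $(c,d')\in Z$. Then $c^+=F(c^-,d')$ and
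$[c]=[d']$. By $(*)$, $F(c^-,d')$ and $F(c^-,d)$ compare as $F(x,d')$ and
$F(x,d)$ do, for $x\models p|_{Cdd'}$.

\smallskip
\emph{Step 3. If $(x,d),(x,d')\in\Pi$ and $F(x,d')<F(x,d)$, then $[d']<[d]$.}
Put $c=(x,F(x,d))$ and $c'=(x,F(x,d'))$. These lie in $P$, and $[c]=[d]$ and
$[c']=[d']$. Take $y\models q|_{Ccc'}$, so that $(c,y),(c',y)\in\Pi'$. Choose
$d''$ with $(d'')^-=y$ and $(c,d'')\in Z$. Then $(x,d'')\in\Pi$, so
$(c',d'')\in\Omega$. Since $(c')^+<c^+=F(x,d'')$, Step 2 gives $[c']<[d'']=[c]$.

\smallskip
By Step 3 and the definition of the germs, $[c]<[d]$ holds if and only if there
are $d'$ and $x$ with
\[
(c,d')\in Z,\qquad(x,d),(x,d')\in\Pi,\qquad F(x,d')<F(x,d).
\]
So $\{(c,d)\in P\times Q:[c]<[d]\}$ is type-definable over $C$. Its sections form
a chain, so it is a ladder. The same holds for $\{(c,d):[c]>[d]\}$. By Step 2,
one of these two ladders contains $(a,b)$ and, together with $\Omega$, implies
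the required inequality.
\end{proof}

\begin{thm}\label{thm:omin}
For an o-minimal theory $T$ the following are equivalent:
\begin{enumerate}
\item Strictness is automatic over every set.
\item Strictness is automatic over every model.
\item No real closed field is definable in $\C$, even with parameters.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). The order of a real closed field is definable from its
ring structure, so (2) implies (3) by Theorem \ref{thm:field}.

Assume (3), and let $a\ind_Cb$ and $b\ind_Ca$. By Fact \ref{fac:any}(5), we may
assume that $a$ and $b$ are finite. Replacing them by $\dcl$-bases over $C$, we
may assume that each is generic over $C$. Recall that $C$ is an extension base
and that $\ind=\ind^{\inv}$ over $C$. By Fact \ref{fac:wlm}, Proposition
\ref{prop:omin} and Theorem \ref{thm:ladder}, $\{a,b\}$ is strictly independent
over $C$. By Fact \ref{fac:res}(3), $a\ind^{\st}_Cb$.
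\end{proof}

\section{Strictly independent sets}\label{sec:sets}

We now consider families of arbitrary size. By compactness, a family is strictly
independent as soon as all its finite subfamilies are.

\begin{lem}\label{lem:witness}
(Any $T$) A family that is witness independent over $C$ is strictly independent
over $C$.
\end{lem}

\begin{proof}
We may assume that the family is $(a_i)_{i<n}$. Let $(I_i)_{i<n}$ be mutually
indiscernible witnesses starting with the $a_i$, and let $J_i$ be any
$C$-indiscernible sequences starting with the $a_i$. We replace the rows $I_k$ by
conjugates of the $J_k$, one at a time.

Suppose that the current array $(I_i)$ is mutually indiscernible, that $I_i$
starts with $a_i$, and that row $k$ is still a witness. By Fact \ref{fac:any}(2),
$I_{\neq k}\ind^d_Ca_k$. So there is $J'_k\equiv_{Ca_k}J_k$ indiscernible over
$CI_{\neq k}$. Put $J_k'$ in place of $I_k$. Every path through the new array has
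the same type over $C$ as a path through $a_k$ in the old array, namely
$\tp(a_{<n}/C)$. Fact \ref{fac:any}(4) restores mutual indiscernibility without
changing the type of row $i$ over $Ca_i$. In particular, the rows not yet
replaced are still witnesses.
\end{proof}

The next corollary answers Problem 10.2 of \cite{KU}. That paper also allows
witnesses which are not indiscernible. Such a witness remains one when an
arbitrary realization of the type is added to it, so the question is meaningful
only in the indiscernible case.

\begin{cor}
(Any $T$) The terms of a witness over $C$, of any infinite order type, are
strictly independent over $C$.
\end{cor}

\begin{proof}
Take $n$ terms of the witness, in increasing order. By compactness, they are the
first terms of the $n$ consecutive blocks of type $\omega$ in a $C$-indiscernible
sequence of order type $\omega\cdot n$ with the same Ehrenfeucht--Mostowski type.
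These blocks are mutually indiscernible witnesses. Apply Lemma \ref{lem:witness}.
\end{proof}

Problem 10.4 of \cite{KU} asks whether Shelah's Lemma \cite[Claim 5.13]{Sh}
extends to resilient theories. It does.

\begin{thm}
($T$ resilient) Let $C$ be an extension base. If $a_i\ind^{\st}_Ca_{<i}$ for all
$i$, then $(a_i)$ is strictly independent over $C$.
\end{thm}

\begin{proof}
It is enough to treat $a_0,\dots,a_n$, and we use induction on $n$. Let
$I_i=(a_{i,j})_{j<\omega}$ be $C$-indiscernible with $a_{i,0}=a_i$. By the
induction hypothesis, we may assume that $I_0,\dots,I_{n-1}$ are mutually
indiscernible over $C$. For $k\leq n$, put
\[
c_k=(I_0,\dots,I_{k-1},a_k,\dots,a_{n-1}).
\]
We show by induction on $k$ that, after conjugating $I_{<n}$ over $Ca_{<n}$, we
have $a_n\ind^{\st}_Cc_k$ and all paths through $c_k$ have the same type over
$Ca_n$. For $k=0$ this is the hypothesis.

Assume it for some $k<n$. The sequence
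$(I_{<k},a_{k,j},a_{k+1},\dots,a_{n-1})_{j<\omega}$ is $C$-indiscernible and
starts with $c_k$. Apply Fact \ref{fac:res}(4) to it. After conjugating $I_{<n}$
over $Cc_k$, this sequence is indiscernible over $Ca_n$, and
$a_n\ind^{\st}_Cc_{k+1}$. By this indiscernibility, each path through $c_{k+1}$
has the same type over $Ca_n$ as a path through $c_k$.

For $k=n$ we obtain $a_n\ind^{\st}_CI_{<n}$, and so $I_{<n}\ind^d_Ca_n$.
Conjugate $I_n$ over $Ca_n$ to make it indiscernible over $CI_{<n}$. Now all
paths through $I_0,\dots,I_n$ have the same type over $C$, and Fact
\ref{fac:any}(4) applies.
\end{proof}

Finally, Problem 10.5 of \cite{KU} asks for an analogue of Fact \ref{fac:res}(3)
for arbitrary sets of tuples. Here is one for dependent theories. By Theorem
\ref{thm:field}, the models in (3) cannot be replaced by the tuples themselves,
even for a set of size two.

\begin{thm}
($T$ dependent) Let $C$ be an extension base, and let $(a_i)$ be a family of
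finite tuples. The following are equivalent:
\begin{enumerate}
\item $(a_i)$ is strictly independent over $C$.
\item $(a_i)$ is witness independent over $C$.
\item There are $(|T|+|C|)^+$-saturated models $N_i\supseteq Ca_i$ such that
$N_{\neq i}\ind_CN_i$ for all $i$.
\end{enumerate}
\end{thm}

\begin{proof}
The equivalence of (1) and (2) follows from Fact \ref{fac:res}(2) and Lemma
\ref{lem:witness}.

Assume (3). By saturation, any $C$-indiscernible sequence starting with $a_i$ has
a conjugate over $Ca_i$ inside $N_i$. This conjugate is indiscernible over
$N_{\neq i}$ by Fact \ref{fac:nip}. So (1) holds.

Assume (1). Choose any $(|T|+|C|)^+$-saturated models $N_i\supseteq Ca_i$, and
witnesses $J_i$ starting with enumerations of them. Let $I_i$ be the projection
of $J_i$ to the coordinates of $a_i$. Conjugating each $J_i$ over $Ca_i$, we may
assume that the $I_i$ are mutually indiscernible. Take a mutually indiscernible
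array based on $(J_i)$. Its rows are witnesses, and its projection has the same
type over $C$ as $(I_i)$. So, after an automorphism over $C$, its first column
consists of saturated models $N_i'\supseteq Ca_i$. By Facts \ref{fac:any}(2) and
\ref{fac:res}(1), $N'_{\neq i}\ind_CN'_i$ for all $i$.
\end{proof}

\section{Problems}\label{sec:problems}

\begin{problem}
Suppose that $T$ is dp-minimal and that strictness is not automatic over some
model. Must $T$ interpret an infinite field? Theorem \ref{thm:omin} gives a
positive answer for o-minimal $T$.
\end{problem}

\begin{problem}
Over which models of RCF or ACVF is strictness automatic? By Theorem
\ref{thm:field}, no amount of saturation is enough.
\end{problem}

\begin{problem}
Does every unstable dependent field have a small neighbourhood? This would remove
the finiteness assumption from Corollary \ref{cor:dpfinite}.
\end{problem}

\begin{problem}
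Let $T$ be o-minimal and define no real closed field. If $a_{\neq i}\ind_Ca_i$
for all $i<n$, is $(a_i)_{i<n}$ strictly independent over $C$? Theorem
\ref{thm:omin} is the case $n=2$.
\end{problem}

\end{document}
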